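\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\g}{\mathfrak g}
\newcommand{\cR}{\mathcal R_\xi}
\newcommand{\cP}{\mathcal P_\xi}
\newcommand{\cB}{\mathcal B_\xi}
\newcommand{\cX}{\mathcal X_\xi}
\newcommand{\cO}{\mathcal O_\xi}
\newcommand{\Om}{\Omega_\xi^{\max}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\upsi}{\underline\psi}
\newcommand{\bH}{\mathbf H}
\newcommand{\bW}{\mathbf W}
\newcommand{\bB}{\mathbf B}
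\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}

\title[The maximal domain of stratified superintegrability]{The Maximal Domain of Stratified Superintegrability for Spin Calogero--Moser--Sutherland Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine where the Poisson chain of the $\SU(n)$ spin Calogero--Moser--Sutherland system is stratified superintegrable. For each coadjoint orbit there is a largest open set of spectra with this property, and a Horn-type condition describes it. It contains every feasible simple spectrum, whether or not the spectral torus acts freely, and it can contain repeated spectra. The unrestricted chain is stratified superintegrable exactly when the orbit has only one nonnegative or only one nonpositive eigenvalue. For every compact connected semisimple group and every orbit, we also show that the largest Hausdorff quotient of the space of characteristic leaves is a Whitney stratified Poisson space. It carries a stratified superintegrable chain with no restriction on the spectrum.
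\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The spin Calogero--Moser--Sutherland (CMS) system lives on a singular symplectic quotient of the cotangent bundle of a compact group, and its conserved quantities form a Poisson chain \cite{KKS,Res,CJRX}. Ma and Zhang \cite{MZ} proved that the $\SU(n)$ chain is stratified superintegrable where the spectrum is simple and the spectral torus acts freely. They also showed that the property can fail on the full phase space. Two questions remain. Over exactly which spectra does it hold? What is true on the full phase space, and for other groups?

The answer to the first question does not involve freeness. The only obstruction is a repeated eigenvalue whose eigenspaces for the left and the right momentum are both split by a common invariant subspace. For the second question we contract the phase space along null leaves, and we construct a finitely generated Poisson algebra of polynomials that gives coordinates on the result.

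\subsection{The model and the conserved spectrum}
Let $G$ be a compact connected semisimple Lie group, written as a matrix group. An invariant inner product identifies $\g$ with $\g^*$. Fix a maximal torus $\bH$, with Weyl group $\bW$ and closed chamber $\mathcal C\subset\mathfrak h$. The \emph{spectrum} $\lambda(x)$ of $x\in\g$ is the point of $\mathcal C$ conjugate to $x$. Let $\cO$ be the orbit of $\xi\in\g$. For $\SU(n)$ we regard $\lambda(x)$ as the nonincreasing list of eigenvalues of $-\ii x$, and we put $\mu=\lambda(\xi)$.

For $(x,\gamma)\in\g\times G\cong T^*G$, set $y=-\gamma^{-1}x\gamma$. Conjugation has moment map $J=x+y$. Put
\[
\cR=J^{-1}(\cO)/G,\qquad
\cP=\{(x,y):\lambda(x)=\lambda(-y),\ x+y\in\cO\}/G,
\]
and let $\cB\subset\mathcal C$ be the set of \emph{feasible} spectra, those that occur on $\cR$. The chain is
\begin{equation}\label{eq:chain}
\cR\xrightarrow{\ \psi\ }\cP\xrightarrow{\ \pi\ }\cB,\qquad
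[(x,\gamma)]\mapsto[(x,y)]\mapsto\lambda(x),
\end{equation}
and $h=\pi\circ\psi$. Open semialgebraic sets $V\subset\cP$ and $U\subset\cB$ with $\pi(V)\subset U$ give a restricted chain
\begin{equation}\label{eq:restricted}
\psi^{-1}(V)\longrightarrow V\longrightarrow U.
\end{equation}
Its source always carries the connected orbit-type strata. We call \eqref{eq:restricted} \emph{stratified superintegrable} if Definition \ref{def:ssi} holds for some stratifications of $V$ and $U$. A negative statement therefore excludes every choice.

\subsection{Main results}
Write $G_{x,y}=G_x\cap G_y$ and $G_{x,\gamma}=G_x\cap G_\gamma$. At a point $[(x,y)]\in\cP$ with lift $(x,\gamma)$, consider the condition
\begin{equation}\label{cond:S}\tag{S}
\text{each simple ideal of $\g_x$ is centralized by $G_{x,y}$ or by $\gamma G_{x,y}\gamma^{-1}$.}
\end{equation}
It is independent of the lift, because $G_x$ is connected. It is vacuous when $x$ is regular.

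For $\SU(n)$ there is a spectral form. Given $I\subset\{1,\dots,n\}$, let $\lambda[I]$ be the corresponding sublist of $\lambda$. Call a triple $(I,J,K)$ of index sets of equal size \emph{solvable} if there are Hermitian matrices with spectra $\lambda[I]$ and $\lambda[J]$ whose difference has spectrum $\mu[K]$. By Horn's theorem \cite{Fulton}, this is a finite system of non-strict linear inequalities and one linear equation. The condition on $\lambda$ is
\begin{equation}\label{cond:H}\tag{H$^*$}
\begin{gathered}
\text{if some number occurs in all four lists }\lambda[I],\ \lambda[I^c],\ \lambda[J],\ \lambda[J^c],\\
\text{then there is no $K$ with both $(I,J,K)$ and $(I^c,J^c,K^c)$ solvable.}
\end{gathered}
\end{equation}
Let $\Om$ be the set of feasible spectra satisfying \eqref{cond:H}.

\begin{theorem}\label{thm:main}
Let $G=\SU(n)$, $n\ge2$, and let $\xi\in\g$ be arbitrary.
\begin{enumerate}[label=\textnormal{(\roman*)}]
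\item The chain \eqref{eq:restricted} is stratified superintegrable if and only if \eqref{cond:S} holds at every point of $V$. The set where \eqref{cond:S} holds is open and semialgebraic.
\item The set $\Om$ is open and semialgebraic in $\cB$ and contains all feasible simple spectra. For an open semialgebraic $U\subset\cB$, the chain $h^{-1}(U)\to\pi^{-1}(U)\to U$ is stratified superintegrable if and only if $U\subset\Om$.
\item The unrestricted chain \eqref{eq:chain} is stratified superintegrable if and only if $\mu_2<0$ or $\mu_{n-1}>0$.
\item Decompose $\C^n=\bigoplus_jW_j$ into irreducible subspaces for the pair $(x,y)$. Let $a$ run over the $s$ distinct eigenvalues of $-\ii x$, and put
\[
m_{aj}=\dim\ker(x-\ii a)|_{W_j}-\dim\ker(y+\ii a)|_{W_j}.
\]
For the strata of Theorem \ref{thm:contraction}, the strong chain over $[(x,y)]$ has rank
\begin{equation}\label{eq:rank}
k=s-1-\operatorname{rank}(m_{aj}).
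\end{equation}
\end{enumerate}
\end{theorem}

The second theorem holds on the whole phase space and for every $G$. Define the \emph{contracted phase space} $\cX$ as the topological quotient of $\cR$ by
\[
[(x,\gamma)]\approx[(x,g\gamma)],\qquad g\in[G_x,G_x].
\]
Let $p:\cR\to\cX$ be the projection, and write $\psi=\upsi\circ p$. The map $p$ identifies no points with regular spectrum. Partition $\cP$ into the connected components $T$ of the sets on which both the open face of $\mathcal C$ containing $\lambda(x)$ and the conjugacy class of $G_{x,y}$ are fixed. Partition $\cX$ into the sets $Q=\upsi^{-1}(T)$, and the polyhedron $\cB$ into its relatively open faces.

\begin{theorem}[Superintegrability after contraction]\label{thm:contraction}
Let $G$ be compact, connected and semisimple, and let $\xi\in\g$ be arbitrary.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The generators of a finitely generated Poisson algebra of invariant polynomials on $T^*G$ embed $\cX$ as a closed semialgebraic set. For this smooth structure, $p$ is proper, smooth and Poisson. The three partitions above are finite Whitney stratifications, each $Q$ is symplectic, and
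\[
\cX\xrightarrow{\ \upsi\ }\cP\xrightarrow{\ \pi\ }\cB
\]
is stratified superintegrable.
\item Each connected component $S$ of the intersection of $\psi^{-1}(T)$ with an orbit-type stratum of $\cR$ is a presymplectic manifold. Its space of characteristic leaves is a finite covering of $Q$ and gives a strong chain. A continuous map from $\cR$ to a Hausdorff space is constant on all these leaves if and only if it factors through $p$.
\item If \eqref{cond:S} holds on $V$, then \eqref{eq:restricted} is stratified superintegrable, with characteristic quotient $\upsi^{-1}(V)$. In particular this holds over the set of all feasible regular spectra.
\end{enumerate}
\end{theorem}

We prove the necessity of \eqref{cond:S} only for $\SU(n)$. The table compares the results with the main theorem of \cite{MZ}. There $\Omega_\xi$ is the set of feasible simple spectra over which the spectral torus acts freely on the entire fiber.
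\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
 & \cite[Theorem 1.1]{MZ} & Theorem \ref{thm:main} & Theorem \ref{thm:contraction}(i)\\
\midrule
Group & $\SU(n)$ & $\SU(n)$ & any semisimple $G$\\
Source & $h^{-1}(\Omega_\xi)$ & $h^{-1}(\Om)$, the largest possible & $\cX$\\
Simple spectra & those in $\Omega_\xi$ & all & all\\
Repeated spectra & none & those satisfying \eqref{cond:H} & all\\
Rank & $n-1$ & given by \eqref{eq:rank} & given by Lemma \ref{lem:strong}\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Relation with earlier work}
Reshetikhin \cite{Res} established degenerate integrability of spin CMS systems. Feh\'er and Fairon \cite{FF} and Feh\'er \cite{Feher} obtain superintegrability on dense open sets from the torus action of Guillemin and Sternberg \cite{GS}. Chen, Jiang, Reshetikhin and Xiao \cite{CJRX} introduced the stratified notion, treated $\SU(2)$ and $\SU(3)$, and left other groups open.

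The closest work is \cite{MZ}. The domains of its Theorems 1.1 and 1.2 and of its Proposition 4.1 all consist of free points with simple spectrum. Nonfree points and repeated spectra are left open at the end of its Section 5.5. The use of two complementary Horn problems comes from that paper, and our Lemma \ref{lem:onefiber} extends the connectedness argument of its Lemma 5.3. Its negative results concern the zero orbit and, under an assumption on the stratification, one fiber for $\SU(3)$. Theorem \ref{thm:main} contains both and removes the assumption. We also find a second obstruction, a failure of the frontier condition, which occurs even when $\cR$ is a manifold.

Our negative statements refer to the definition in \cite{MZ}, which makes the global requirements of \cite{CJRX} explicit. They should be read with this in mind when compared with the positive statement for $\SU(3)$ in \cite{CJRX}. By Theorem \ref{thm:contraction}(ii), the requirements on individual strata are always met.

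The relation $\approx$ is the symplectic contraction of Hilgert, Manon and Martens \cite{HMM}, which is built from symplectic implosion \cite{GJS}. Lane \cite{Lane} identified its fibers with null leaves and showed that all smooth functions constant on them form a Poisson algebra. That algebra does not come with Euclidean charts, which the Whitney conditions require. Our construction of charts adapts the finite generation argument of Ginzburg and Riche \cite{GR} for the cotangent bundle of the basic affine space. It is related to the complex contraction of \cite{DKM}, and the form of the generators was suggested by the abelianized monopole operators of \cite{BDG}.

\subsection{Organization of the paper}
Section \ref{sec:model} collects the definitions. Section \ref{sec:algebra} constructs the strata and the Poisson algebra, and Section \ref{sec:quotient} proves Theorem \ref{thm:contraction}. Section \ref{sec:max} proves Theorem \ref{thm:main}. Section \ref{sec:examples} treats $\SU(3)$ and an orbit of $\SU(4)$.

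\section{The reduction model and definitions}\label{sec:model}

\subsection{Cotangent geometry and quotients}\label{subsec:facts}
The Hamiltonian $\langle x,X\rangle$ generates $\gamma\mapsto e^{tX}\gamma$ and fixes $y$. The Hamiltonian $\langle y,Y\rangle$ generates $\gamma\mapsto\gamma e^{-tY}$ and fixes $x$. Thus an invariant polynomial $H(x)$ has the complete flow
\begin{equation}\label{eq:flow}
(x,\gamma)\longmapsto(x,\exp(t\nabla H(x))\gamma).
\end{equation}
The gradients $\nabla H(x)$ span the center of $\g_x$. The fiber of $\psi$ over $[(x,y)]$ is $G_x\gamma/G_{x,y}$, where $G_{x,y}$ acts by conjugation. It is compact and connected. The map $\psi$ is proper, since $|x|^2$ is proper on $T^*G$. The set $\cB$ is a convex polyhedron, being an affine section of the Horn cone of $G$ \cite{BS}.

Generators of the invariant polynomials embed each of $T^*G/G$, $(\g\times\g)/G$ and $\g/G$ in a Euclidean space. Smooth functions on these quotients are the invariant smooth functions upstairs, or equivalently the restrictions of ambient smooth functions \cite{Schwarz}. There are finitely many orbit types, and their connected components are embedded semialgebraic submanifolds \cite{Pflaum}. The spaces in \eqref{eq:chain} inherit these charts. Semialgebraic sets have finitely many connected components, each semialgebraic \cite{BCR}.

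We use singular reduction in the following form \cite{SL,BL}. Let $(Y,\omega)$ be a Hamiltonian $G$-manifold with moment map $J$. Each connected orbit-type stratum of $J^{-1}(\cO)/G$ is a symplectic manifold whose preimage in $Y$ is a submanifold. Its form pulls back to
\begin{equation}\label{eq:reduced}
\omega-J^*\omega_{\cO}.
\end{equation}
The flow of an invariant function descends to the Hamiltonian flow of the induced function on each stratum. For $Y=T^*G$, these strata make $\cR$ a stratified Poisson space in the sense below. The maps \eqref{eq:chain} are smooth and Poisson, with zero bracket on $\cB$.

\subsection{Stratified superintegrability}
The following definitions restate \cite[Definitions 2.1--2.6]{MZ}.

\begin{definition}
Let $Q\to T\to B$ be Poisson maps of manifolds, where $Q$ is symplectic and $B$ has zero bracket. The chain is \emph{strong of rank $k$} if the first map is a surjective submersion with $k$-dimensional fibers, the second has constant rank $k$, and the components of the fibers of the second are the symplectic leaves of $T$.
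\end{definition}

\begin{definition}
A \emph{stratified space} is a paracompact Hausdorff space with smoothly compatible charts onto locally closed subsets of Euclidean spaces, and with a finite partition into connected manifolds that are embedded by the charts. The partition must satisfy Whitney's conditions (A) and (B), and the \emph{frontier condition}: a stratum meeting the closure of another lies in that closure. Smooth functions are local restrictions of ambient ones. The space is \emph{Poisson} if its smooth functions carry a Poisson bracket that restricts to a Poisson structure on every stratum.
\end{definition}

In a chart, the brackets of the coordinate functions then give an ambient bivector.

\begin{definition}\label{def:ssi}
Let $\mathcal M\xrightarrow{\psi}\mathcal P\xrightarrow{\pi}\mathcal B$ be smooth Poisson maps of stratified Poisson spaces, with strata $\mathcal M_\alpha$, $\mathcal P_\delta$, $\mathcal B_\beta$. Suppose that $\psi$ is onto, the $\mathcal M_\alpha$ are symplectic, and $\mathcal B$ has zero bracket. The chain is \emph{stratified superintegrable} if the following hold.
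\begin{enumerate}[label=(D\arabic*)]
\item The components $T$ of the sets $\mathcal P_\delta\cap\pi^{-1}(\mathcal B_\beta)$ stratify $\mathcal P$ as a Poisson space. The components $S$ of the sets $\mathcal M_\alpha\cap\psi^{-1}(T)$ stratify $\mathcal M$.
\item The restriction of the symplectic form to each $S$ has constant rank. The space $Q_S$ of leaves of its kernel, the \emph{characteristic leaves}, is a manifold for which $S\to Q_S$ is a submersion. With the reduced form on $Q_S$, the map $\psi$ induces a strong chain $Q_S\to T\to\mathcal B_\beta$.
\item The space $\underline{\mathcal M}$ of all characteristic leaves, with the quotient topology, admits the structure of a stratified Poisson space whose strata are the symplectic manifolds $Q_S$. For this structure $\mathcal M\to\underline{\mathcal M}$ is smooth, and $\underline{\mathcal M}\to\mathcal P$ is smooth and Poisson.
\end{enumerate}
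\end{definition}

\subsection{Homogeneous partitions}
We will verify the Whitney conditions by a standard homogeneity argument. Let $E\subset\R^N$ be locally closed and semialgebraic, and partitioned into finitely many connected semialgebraic submanifolds. Call the partition \emph{homogeneous} if every $e\in E$ admits a continuous family $\phi_u$, with $u$ in a ball about $0$, having these properties. Each $\phi_u$ maps a neighborhood of $e$ in $E$ onto an open subset of $E$, is smooth with smooth inverse, and preserves every piece. The map $\phi_0$ is the inclusion, and $u\mapsto\phi_u(e)$ is a homeomorphism onto a neighborhood of $e$ in its piece.

\begin{lemma}\label{lem:homog}
A homogeneous partition is a stratification. So is the induced partition of any open semialgebraic subset into connected components.
\end{lemma}
\begin{proof}
Fix distinct pieces $E'$ and $E''$. Consider two properties of $e\in E'$: that $e\in\overline{E''}$, and that condition (B) holds for $(E'',E')$ at $e$. Both are preserved by $\phi_u$ and by its inverse. For the second, note that the differentials of ambient extensions of these two maps are mutually inverse on limits of secant lines and of tangent spaces. Hence both properties are locally constant on $E'$, and so constant. This proves the frontier condition.

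By Whitney's theorem, the points where (B) fails form a set of dimension less than $\dim E'$ \cite[Section 9.7]{BCR}. So (B) holds everywhere, and it implies (A). In an open subset, shrink the families. They preserve the connected components, because $\phi_{tu}$ joins $\phi_u$ to the inclusion.
\end{proof}

\section{The contracted phase space}\label{sec:algebra}

We first construct the strata of $\cX$, $\cP$ and $\cB$. We then construct the algebra that gives a chart on $\cX$.

\subsection{The strata and their strong chains}\label{subsec:strata}
For an open face $\sigma$ of $\mathcal C$, let $K_\sigma$ be its stabilizer and let $Z_\sigma=K_\sigma/[K_\sigma,K_\sigma]$, a torus. Put
\[
N_\sigma=\{(x,\gamma):\lambda(x)\in\sigma\}.
\]
The conormal space of $G\cdot\sigma$ at $x$ is $[\g_x,\g_x]$. Hence $N_\sigma$ is coisotropic, with null leaves $\{x\}\times[G_x,G_x]\gamma$. Its leaf space $Y_\sigma$ is a symplectic manifold \cite[Section 2]{Lane}. The class of $k\in K_\sigma$ in $Z_\sigma$ acts on $Y_\sigma$ by
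\[
(g\lambda g^{-1},\gamma)\longmapsto(g\lambda g^{-1},gkg^{-1}\gamma).
\]
Together with conjugation, this is a Hamiltonian action of $G\times Z_\sigma$ with moment map $(J,\lambda)$. The map $(x,y):Y_\sigma\to\g\times\g$ is a principal $Z_\sigma$-bundle over a submanifold.

It follows that the stabilizer $L_\kappa\subset G\times Z_\sigma$ of $\kappa\in Y_\sigma$ projects isomorphically onto $G_{x,y}$. If $Z_{[\kappa]}$ is the stabilizer in $Z_\sigma$ of the class $[\kappa]\in Y_\sigma/G$, we have an exact sequence
\begin{equation}\label{eq:exact}
1\longrightarrow G_\kappa\longrightarrow L_\kappa\longrightarrow Z_{[\kappa]}\longrightarrow1.
\end{equation}
The part of $\cX$ over $\sigma$ is the reduction of $Y_\sigma$ at $\cO$. Its quotient by $Z_\sigma$ is the part of $\cP$ over $\sigma$.

\begin{lemma}\label{lem:strong}
Each $Q$ is a connected symplectic manifold, and its preimage $\widetilde Q\subset Y_\sigma$ is a submanifold. The piece $T=Q/Z_\sigma$ is embedded by the chart of $\cP$ and maps into one open face $\beta$ of $\cB$. With the quotient bracket on $T$, the chain $Q\to T\to\beta$ is strong of rank $k=\dim Z_\sigma-\dim Z_{[\kappa]}$.
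\end{lemma}
\begin{proof}
By the slice theorem, if $\kappa'$ is near $\kappa$ we may conjugate so that $L_{\kappa'}\subset L_\kappa$. By \eqref{eq:exact}, equality holds exactly when $G_{\kappa'}=G_\kappa$ and $Z_{[\kappa']}=Z_{[\kappa]}$. A compact Lie group is not isomorphic to a proper closed subgroup. So the class of $G_{x,y}$ is locally constant on a set exactly when the class of $G_\kappa$ and the group $Z_{[\kappa]}$ are.

Since $Z_\sigma$ is connected, $Q$ is therefore a component of the set of points with a given $Z_\sigma$-stabilizer in one symplectic stratum of the reduction of $Y_\sigma$. Such a component is a symplectic submanifold, and $\widetilde Q$ is a submanifold. The quotient $\widetilde Q/Z_\sigma$ is an invariant submanifold of $\g\times\g$ with a single orbit type. Hence $T$ is embedded.

The $k$-dimensional torus $Z_\sigma/Z_{[\kappa]}$ acts freely on $Q$. The tangent space $\mathcal V$ to an orbit is isotropic, and $\ker d\lambda=\mathcal V^\omega$. Thus $\pi|_T$ has rank $k$, and the image of the Poisson tensor of $T$ is $\mathcal V^\omega/\mathcal V=\ker d(\pi|_T)$. Finally, the image of $d\lambda$ is the fixed annihilator of the Lie algebra of $Z_{[\kappa]}$. So $\pi(T)$ is a connected open subset of an affine subspace. Such a subset of a convex polyhedron lies in one open face.
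\end{proof}

\begin{lemma}\label{lem:PB}
The partitions of $\cP$ and $\cB$ are homogeneous.
\end{lemma}
\begin{proof}
Both partitions are finite and semialgebraic. Fix $x_0\in\sigma$, put $K=K_\sigma$, and let $\mathfrak z$ be the center of $\mathfrak k$. Choose a ball $\mathfrak k_\circ\subset\mathfrak k$ about $x_0$ such that $G\times_K\mathfrak k_\circ\to\g$ is an open embedding.

For small $c\in\mathfrak z$, the map $g\eta g^{-1}\mapsto g(\eta+c)g^{-1}$ is an equivariant local diffeomorphism of $\g$. It replaces $\lambda$ by $\lambda+c$ and preserves the faces of $\mathcal C$. An open face of $\cB$ lies in an open face of $\mathcal C$. Near any of its points, small translations parallel to it preserve $\cB$ and all its faces. This proves the assertion for $\cB$.

Now let $q_0=[(x_0,y_0)]\in\cP$. By the cross-section theorem \cite{GJS}, $\Sigma=G\times\mathfrak k_\circ$ is a symplectic submanifold of $T^*G$. The group $\widehat G=G\times K\times K$ acts on $\mathscr N=\Sigma\times\Sigma^-\times\cO^-$ with moment map
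\[
\Phi(g,\eta,g',\eta',z)=(g\eta g^{-1}-g'\eta'g'^{-1}-z,\,-\eta,\,\eta').
\]
Here a minus superscript reverses the form. Setting $x=g\eta g^{-1}$ and $y=-g'\eta'g'^{-1}$ makes $\mathscr N$ a principal $K\times K$-bundle over an open subset of $\g\times\g\times\cO$. Put
\[
D=\{(0,-\eta,\eta'):\eta,\eta'\in\mathfrak k\text{ are $K$-conjugate}\},\qquad
D_0=\{(0,-c,c):c\in\mathfrak z\}.
\]
Near $q_0$, the space $\cP$ with its smooth structure is $\Phi^{-1}(D)/\widehat G$. The stabilizers in $\widehat G$ project isomorphically onto the groups $G_{x,y}$.

At a point over $q_0$, with stabilizer $\Gamma$, the value $\Phi_0$ of $\Phi$ lies in $D_0$ and is central. The Hamiltonian normal form \cite[Section 2]{SL} identifies a neighborhood of its orbit with a neighborhood of the zero section of $\widehat G\times_\Gamma(\mathfrak m\times\mathbb V)$, where
\[
\Phi([g,\nu,v])=\Phi_0+g\cdot(\nu+\Phi_{\mathbb V}(v)).
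\]
Here $\mathfrak m$ is the orthogonal complement of $\operatorname{Lie}\Gamma$, and $\Phi_{\mathbb V}$ is the quadratic moment map of a symplectic representation $\mathbb V$ of $\Gamma$. Since $D+D_0=D$, locally
\[
\cP=\{(\nu,v):\nu+\Phi_{\mathbb V}(v)\in D\}/\Gamma .
\]
The piece through $q_0$ consists of the points fixed by $\Gamma$ for which $\eta\in\mathfrak z$. It is the vector space $(D_0\cap\mathfrak m)\times\mathbb V^\Gamma$. Translations by this space commute with $\Gamma$ and change $\nu+\Phi_{\mathbb V}(v)$ by an element of $D_0$. They preserve $\cP$, the stabilizers, and the face of $\lambda$. They form the required family.
\end{proof}

\subsection{Functions of pure spectral weight}
Let
\[
\widehat\g=\g_\C\times_{\mathfrak h_\C/\bW}\mathfrak h_\C
\]
be the variety of pairs $(x,\lambda)$ with the same invariants. Let $\bB$ and $\bB^-$ be the standard opposite Borel subgroups of $G_\C$, with nilradicals $\mathfrak n$ and $\mathfrak n^-$.

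We recall the following facts \cite{Kostant}, \cite[Chapter 3]{CG}. The variety $\widehat\g$ is irreducible and normal, and $\widehat\g/\bW=\g_\C$. The Grothendieck map $G_\C\times_{\bB}\mathfrak b\to\widehat\g$ is proper. It is an isomorphism over the regular elements $x$, those whose centralizer has minimal dimension. In particular, its source and target have the same regular functions. The same holds for $\bB^-$. Regular elements with the same invariants are conjugate.

Put $\widehat M=\widehat\g\times G_\C$. We evaluate regular functions on $\widehat M$ at points of $T^*G$ by taking $\lambda=\lambda(x)$. The $\bW$-invariant ones are the complex-valued polynomial functions on $T^*G$. For a character $\chi$ of $\bH$, let $\mathsf F_\chi$ be the space of $f\in\C[\widehat M]$ such that
\begin{equation}\label{eq:weight}
f(g\lambda g^{-1},\lambda,gtg^{-1}\gamma)=\chi(t)\,f(g\lambda g^{-1},\lambda,\gamma)
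\end{equation}
for all $g,\gamma\in G_\C$, $t\in\bH_\C$ and $\lambda\in\mathfrak h_\C$. Then $\mathsf F=\bigoplus_\chi\mathsf F_\chi$ is a graded algebra, and $\mathsf F_0$ contains the coordinates of $x$, $y$ and $\lambda$. Conjugation by $G$ preserves each $\mathsf F_\chi$. An element $w\in\bW$ maps $\mathsf F_\chi$ to $\mathsf F_{w\chi}$, and complex conjugation maps it to $\mathsf F_{-\chi}$.

Where no root vanishes on $\lambda$, the variety $\widehat M$ is an unramified cover of an open subset of $T^*G_\C$. Poisson brackets are defined there.

\begin{lemma}\label{lem:F}
We have $\{\mathsf F_\chi,\mathsf F_{\chi'}\}\subset\mathsf F_{\chi+\chi'}$. On $N_\sigma$, a function $f\in\mathsf F_\chi$ vanishes unless $\chi$ comes from a character of $Z_\sigma$. In that case it descends to a smooth function of weight $\chi$ on $Y_\sigma$.
\end{lemma}
\begin{proof}
The linear coordinates $\lambda_i$ Poisson commute, and by \eqref{eq:flow} they generate the torus action in \eqref{eq:weight}. Thus $\{\lambda_i,f\}$ is a constant multiple of $f$ for $f\in\mathsf F_\chi$. Represent $f\in\mathsf F_\chi$ and $f'\in\mathsf F_{\chi'}$ by polynomials in $(x,\lambda,\gamma)$. Let $\{f,f'\}_0$ be their bracket computed with $\lambda$ held constant. The chain rule gives
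\[
\{f,f'\}=\{f,f'\}_0+\sum_i\frac{\partial f}{\partial\lambda_i}\{\lambda_i,f'\}
+\sum_i\frac{\partial f'}{\partial\lambda_i}\{f,\lambda_i\}.
\]
Every term on the right is regular on $\widehat M$. The bracket has weight $\chi+\chi'$, because the torus acts by Poisson maps.

Suppose that $f$ is nonzero at $(g\lambda g^{-1},\gamma)\in N_\sigma$. In \eqref{eq:weight} we may replace $g$ by $gk$ for any $k\in K_\sigma$. Taking $k$ in the normalizer of $\bH$ shows that $\chi$ is fixed by the Weyl group of $K_\sigma$. So $\chi$ extends to a character of $K_\sigma$. Every element of $K_\sigma$ is conjugate in $K_\sigma$ to an element of $\bH$, so \eqref{eq:weight} holds at this point for all $t\in K_\sigma$. Smoothness follows because $\lambda$ is smooth on $N_\sigma$.
\end{proof}

\begin{lemma}\label{lem:fg}
The algebra $\mathsf F$ is finitely generated, and it separates the points of each $Y_\sigma$.
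\end{lemma}
\begin{proof}
\emph{Basic functions.}
Let $\chi$ be dominant, with irreducible representation $\mathbb V_\chi$. Let $E_\chi$ be the projection onto the highest weight line along the other weight spaces. For $x=g\lambda g^{-1}$ with no root vanishing on $\lambda$, define
\begin{equation}\label{eq:w}
w_\chi=D_\chi(\lambda)\,gE_\chi g^{-1}\gamma\in\operatorname{End}\mathbb V_\chi,\qquad
D_\chi(\lambda)=\prod_{\alpha>0}\alpha(\lambda)^{\langle\chi,\alpha^\vee\rangle}.
\end{equation}
Its entries satisfy \eqref{eq:weight}. Let $\widehat M^\circ$ be the open set where $x$ is regular and at most one positive root vanishes on $\lambda$. We claim that $w_\chi$ is regular on $\widehat M$ and nowhere zero on $\widehat M^\circ$.

By equivariance and the Grothendieck map, it suffices to study $D_\chi gE_\chi g^{-1}$ for $x\in\lambda+\mathfrak n$. For regularity we may ignore a set of codimension two. So suppose that no positive root other than $\alpha$ vanishes on $\lambda$. By induction on the height of roots, $x$ is conjugate under $\exp\mathfrak n$ to some $\lambda+se_\alpha$, and the conjugation map $\exp\mathfrak n\times(\mathfrak h_\C\oplus\C e_\alpha)\to\mathfrak b$ is a submersion there. For $x=\lambda+se_\alpha$ with $\alpha(\lambda)\ne0$, we may take $g=\exp(-se_\alpha/\alpha(\lambda))$. Then
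\[
gE_\chi g^{-1}=E_\chi\exp\bigl(se_\alpha/\alpha(\lambda)\bigr).
\]
By $\mathfrak{sl}_2$ theory this is a polynomial in $s/\alpha(\lambda)$ of degree exactly $\langle\chi,\alpha^\vee\rangle$. After multiplication by $D_\chi$ it is regular, and it can vanish only when $s=\alpha(\lambda)=0$. In that case $x$ is not regular. This proves the claim.

\emph{Separation.}
The coordinates of $x$ and $y$ separate the $Z_\sigma$-orbits in $Y_\sigma$. If $\chi$ is a dominant character of $Z_\sigma$, then $D_\chi$ has no zero on $\sigma$. Formula \eqref{eq:w} persists by continuity, so $w_\chi$ has no zero on $Y_\sigma$. These characters generate the character group of $Z_\sigma$. Hence they separate the points of each orbit.

\emph{Finite generation.}
Let $\mathscr Y$ be the variety of tuples $(x,x',\lambda,g\bB,g'\bB^-)$ with
\[
g^{-1}xg\in\lambda+\mathfrak n,\qquad g'^{-1}x'g'\in\lambda+\mathfrak n^-.
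\]
It is a vector bundle over a product of flag varieties, so it is smooth. Let $\mathscr Y^\circ$ be the open set where $x$ and $x'$ are regular and at most one positive root vanishes on $\lambda$. Its complement lies in the union of the irreducible divisors $\{\alpha(\lambda)=0\}$ and contains none of them. So the complement has codimension at least two.

Taking $x'=\gamma^{-1}x\gamma$ defines a surjective morphism $\rho:\widehat M^\circ\to\mathscr Y^\circ$. Where no root vanishes on $\lambda$, it is a principal $\bH_\C$-bundle, and one may take $g'=\gamma^{-1}g$. The lines $\C\,gE_\chi g'^{-1}\subset\operatorname{End}\mathbb V_\chi$ form a line bundle $\mathscr L_\chi$ on $\mathscr Y$. By the claim and continuity, $w_\chi$ is a nowhere vanishing section of $\rho^*\mathscr L_\chi$.

Choose generators $\chi_1,\dots,\chi_m$ of the monoid of dominant characters. Let $\mathscr E$ be the total space of $\bigoplus_i\mathscr L_{\chi_i}$. The sections $w_{\chi_i}$ lift $\rho$ to a morphism $\widetilde\rho:\widehat M^\circ\to\mathscr E$.

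Take $f\in\mathsf F_\chi$, where $\chi=\sum_ic_i\chi_i$ with integers $c_i\ge0$. The section $f\bigotimes_iw_{\chi_i}^{-c_i}$ is torus invariant, so it descends to a rational section of $\bigotimes_i\mathscr L_{\chi_i}^{-c_i}$. This section has no polar divisor in $\mathscr Y^\circ$, since $\rho$ is onto and its pullback is regular. It is therefore regular on $\mathscr Y$. Viewed as a function on $\mathscr E$, it pulls back to $f$. Hence
\[
\mathsf F'\subset\mathsf F^+:=\bigoplus_{\chi\text{ dominant}}\mathsf F_\chi\subset\widetilde\rho^{\,*}\C[\mathscr E],
\]
where $\mathsf F'$ is generated by the entries of $x$, $x'$, $\lambda$ and the $w_{\chi_i}$.

Forgetting the two flags is a projective morphism from $\mathscr E$ to the affine space with these coordinates. So $\widetilde\rho^{\,*}\C[\mathscr E]$ is a finite module over the Noetherian ring $\mathsf F'$, and so is $\mathsf F^+$. Thus $\mathsf F^+$ is finitely generated. Its $\bW$-translates span $\mathsf F$.
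\end{proof}

\subsection{A Poisson algebra adapted to the strata}
The Hamiltonian flows of our coordinates must also preserve the stabilizers for $Z_\sigma$. The model is a circle acting on $\C$. The flow of $\operatorname{Re}z$ moves the fixed point. The flows arising from $z^2$ and $z^3$ do not, and these two functions still separate points.

\begin{proposition}\label{prop:A}
There is a finitely generated Poisson algebra $\mathsf A$ of real invariant polynomials on $T^*G$ with the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item It contains the invariant polynomials in $(x,y)$.
\item Every $F\in\mathsf A$ descends to each $Y_\sigma$, and $dF_\kappa$ is fixed by $L_\kappa$ for all $\kappa\in Y_\sigma$.
\item It separates the points of $\cX$, and its differentials span the cotangent spaces of every $Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
The graded algebra $\mathsf I=\mathsf F^G$ is finitely generated, by Lemma \ref{lem:fg} and Hilbert's theorem. By Lemma \ref{lem:F}, $\mathsf I^{\bW}$ is a Poisson algebra of invariant polynomials on $T^*G$ that are constant on the null leaves of each $N_\sigma$. Since $N_\sigma$ is coisotropic, the Hamiltonian field of such a function is tangent to $N_\sigma$ and projects to the Hamiltonian field of the induced function on $Y_\sigma$.

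Let $\mathsf A_\C\subset\mathsf I^{\bW}$ consist of the functions satisfying (b). This condition says that the Hamiltonian field on $Y_\sigma$ is tangent to the fixed-point manifold of every closed subgroup of $G\times Z_\sigma$. So $\mathsf A_\C$ is a Poisson subalgebra, stable under complex conjugation. Let $\mathsf A$ consist of its real elements. Properties (a) and (b) hold.

Let $\mathsf I'\subset\mathsf I$ be generated by $\mathsf I_0$ and all powers $f^j$ with $f$ homogeneous and $j\ge2$. Each generator has $L_\kappa$-invariant differential at $\kappa$. Indeed, if $f(\kappa)\ne0$, then the weight of $f$ is trivial on $L_\kappa$ and $f$ is $L_\kappa$-invariant. If $f(\kappa)=0$, then $d(f^j)_\kappa=0$. Therefore $(\mathsf I')^{\bW}\subset\mathsf A_\C$. Now $\mathsf I$ is integral over the $\bW$-stable algebra $\mathsf I'$, hence over $(\mathsf I')^{\bW}$ and over $\mathsf A_\C$. By the Artin--Tate lemma, $\mathsf A_\C$ is finitely generated, and so is $\mathsf A$.

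By (a) and Lemma \ref{lem:strong}, it remains to check (c) along a $Z_\sigma$-orbit in $Q$. Fix $\kappa\in\widetilde Q$ with spectrum $\lambda$, and a character $\chi$ of $Z_\sigma/Z_{[\kappa]}$. The function $(g,t)\kappa\mapsto\chi(t)$ is well defined on the compact orbit $(G\times Z_\sigma)\kappa$. By Lemma \ref{lem:fg} and the Stone--Weierstrass theorem, it is a uniform limit of elements of $\mathsf F$. Averaging over $G$ and taking the component of weight $\chi$, we obtain $f\in\mathsf I_\chi$ with $f(\kappa)\ne0$.

Choose a polynomial $c$ on $\mathfrak h_\C$ that equals $1$ at $\lambda$ and $0$ on the rest of $\bW\lambda$. For $j=2,3$, the function $f_j=\sum_{w\in\bW}w(cf^j)$ lies in $\mathsf A_\C$, and
\[
f_j(t\kappa)=|\bW_\lambda|\,f(\kappa)^j\chi(t)^j\qquad(t\in Z_\sigma).
\]
As $\chi$ varies, these functions separate the points and the tangent vectors of $Z_\sigma/Z_{[\kappa]}$.
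\end{proof}

\section{The global quotient}\label{sec:quotient}

\begin{proof}[Proof of Theorem \ref{thm:contraction}]
\emph{Step 1: the chart.}
Choose generators $\mathbf F=(F_1,\dots,F_N)$ of $\mathsf A$, one of which is $|x|^2$. The map $\mathbf F:\cR\to\R^N$ is proper. By Proposition \ref{prop:A}, it has the same fibers as $p$. So it identifies $\cX$ with a closed semialgebraic set, and $p$ is proper. By (c), every $Q$ is an embedded semialgebraic submanifold. The map $p$ is smooth by construction, and $\upsi$ is smooth by (a).

\emph{Step 2: flows and brackets.}
Let $F\in\mathsf A$. Its Hamiltonian flow on $T^*G$ commutes with $G$ and preserves $J$. The vector field is tangent to each of the finitely many submanifolds $N_\sigma$, so the flow preserves each of them. By (b), the induced flow on $Y_\sigma$ preserves the stabilizers $L_\kappa$. It therefore preserves every $Q$, where it is the Hamiltonian flow of $F|_Q$. In particular,
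\begin{equation}\label{eq:restrict}
\{F,F'\}|_Q=\{F|_Q,F'|_Q\}_Q\qquad(F,F'\in\mathsf A).
\end{equation}

Write $\{F_i,F_j\}=b_{ij}(\mathbf F)$ with polynomials $b_{ij}$. By \eqref{eq:restrict}, the bivector $(b_{ij})$ defines a Poisson bracket on $C^\infty(\cX)$ that restricts to the symplectic bracket on each $Q$. The maps $p$ and $\upsi$ are Poisson. By (a) and \eqref{eq:restrict}, the bracket on $\cP$ restricts to the quotient bracket on each $T$.

\emph{Step 3: part \textnormal{(i)}.}
On $\cX$, the local flow of $F_i$ is the restriction of the flow of the polynomial vector field $\sum_jb_{ij}\partial_j$. At a point of $Q$, choose generators whose differentials form a basis of the cotangent space of $Q$, and let $\phi_u$ be the composition of their flows. This family shows that the partition of $\cX$ is homogeneous. By Lemmas \ref{lem:homog} and \ref{lem:PB}, all three partitions are stratifications.

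Each $T$ maps into one face and $\upsi^{-1}(T)=Q$. So the refinements in (D1) change nothing, and the characteristic leaves are points. Lemma \ref{lem:strong} gives (D2), and (D3) holds with the given structure on $\cX$.

\emph{Step 4: part \textnormal{(ii)}.}
The preimage $\widetilde S\subset N_\sigma$ of $\widetilde Q$ is an invariant submanifold of $T^*G$, with $\widetilde S/G=\psi^{-1}(T)$. The sets $S$ are the connected orbit-type strata of this quotient, so they are manifolds. The form of $T^*G$ restricts on $N_\sigma$ to the pullback of the form of $Y_\sigma$. Applying \eqref{eq:reduced} to both spaces gives
\begin{equation}\label{eq:pullback}
\omega|_S=(p|_S)^*\omega_Q.
\end{equation}

The family $\phi_u$ lifts to $\cR$, is defined near the whole compact fiber of $p$, and preserves $S$. It trivializes $p|_S$ locally. Thus $S\to Q$ is a fiber bundle. Its fibers are semialgebraic, and by \eqref{eq:pullback} their finitely many components are the characteristic leaves. The leaf space is a finite covering of $Q$, and its chain is strong by Lemma \ref{lem:strong}.

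The map $p$ is constant on leaves. Conversely, a fiber of $p$ is the quotient by $G_\kappa$ of the connected manifold $[G_x,G_x]\gamma$. By the principal orbit theorem it has a dense connected subset of one orbit type. This subset lies in one characteristic leaf. So a continuous map to a Hausdorff space that is constant on leaves is constant on the fibers of $p$.

\emph{Step 5: part \textnormal{(iii)}.}
Restrict all strata over $V$ and $U$ and pass to connected components, keeping the notation. By Lemma \ref{lem:homog} this gives stratifications of $U$, $V$ and $\upsi^{-1}(V)$.

Let $(x,\gamma)\in\widetilde S$ and $X\in\g_x$. Suppose that $G_{x,y}$ fixes $X$. The covector $(X,0)$ at $(x,y)\in\g\times\g$ is then fixed by the stabilizer and annihilates the tangent space of the orbit. By the slice theorem and \cite{Schwarz}, it is the differential of an invariant polynomial in $(x,y)$. The Hamiltonian field of this polynomial at $(x,\gamma)$ is
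\[
\dot x=0,\qquad\dot\gamma=X\gamma.
\]
If instead $G_{x,y}$ fixes $\gamma^{-1}X\gamma$, the covector $(0,-\gamma^{-1}X\gamma)$ gives the same tangent vector. By \eqref{cond:S}, the Hamiltonian fields of $\mathsf A$ therefore span a space containing the tangent space of the null leaf. By (c), these fields and the $G$-orbit together span $T_{(x,\gamma)}\widetilde S$.

The flows commute with $G$, so the orbit type is locally constant on $\widetilde S$. The set $\psi^{-1}(T)=\widetilde S/G$ is connected, because $\psi$ is proper with connected fibers. Hence it is a single piece $S$, and the Hamiltonian fields of $\mathsf A$ span its tangent spaces. Compositions of their flows show that the partition of $\psi^{-1}(V)$ into these pieces is homogeneous. This proves (D1).

The fibers of $p|_S$ are now entire fibers of $p$, so they are connected. Thus $Q_S=Q$, and the space of all leaves is the open subset $\upsi^{-1}(V)$ of $\cX$. Parts (i) and (ii) give (D2) and (D3).
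\end{proof}

\section{The maximal domain for \texorpdfstring{$\SU(n)$}{SU(n)}}\label{sec:max}

Let $G=\SU(n)$. It remains to show that \eqref{cond:S} is necessary. We first show that Hausdorffness forces each fiber of $\psi$ into one stratum. We then deform a point where \eqref{cond:S} fails until its stabilizer is abelian. At such a point the frontier condition fails.

\subsection{The spectral condition and the blocks}
We represent $q=[(x,y)]$ by the isospectral Hermitian matrices $A=-\ii x$ and $A'=\ii y=\gamma^{-1}A\gamma$. Their difference $\Xi=A-A'$ has spectrum $\mu$. Adding one scalar to both matrices does not change $\Xi$, so we normalize traces without comment.

Let $E_a$ and $E'_a$ be the $a$-eigenspaces of $A$ and $A'$. Fix an orthogonal decomposition $\C^n=W_1\oplus\dots\oplus W_r$ into minimal subspaces invariant under both matrices, called \emph{blocks}. The number $r$ depends only on $q$. Two blocks are \emph{equivalent} if the restricted pairs are unitarily equivalent. If no two blocks are equivalent, for example if the spectrum is simple, then $\dim G_{x,y}=r-1$ by Schur's lemma.

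\begin{lemma}\label{lem:horn}
The following are equivalent.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Condition \eqref{cond:S} fails at $q$.
\item For some $a$, neither $E_a$ nor $E'_a$ is contained in one block.
\item For some $a$ and some invariant subspace $W$, each of $E_a$ and $E'_a$ meets both $W$ and $W^\perp$ nontrivially.
\end{enumerate}
The set of such $q$ is closed and semialgebraic. A feasible spectrum $\lambda$ satisfies \eqref{cond:H} if and only if \eqref{cond:S} holds on all of $\pi^{-1}(\lambda)$.
\end{lemma}
\begin{proof}
The simple ideals of $\g_x$ are the algebras $\mathfrak{su}(E_a)$ with $\dim E_a\ge2$. So \eqref{cond:S} says that, for each $a$, the group $G_{x,y}$ acts by scalars on $E_a$ or on $E'_a$. If one of these spaces lies in one block, that block is equivalent to no other, and $G_{x,y}$ acts on it by scalars. Thus (1) implies (2).

Given (2), choose two blocks meeting $E_a$ and two blocks meeting $E'_a$. Some sum $W$ of blocks contains exactly one block of each pair, which gives (3). Given (3), the elements of $G$ that act by distinct scalars on $W$ and $W^\perp$ lie in $G_{x,y}$, which gives (1).

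Condition (3) is semialgebraic. It is closed by compactness of Grassmannians and unit spheres. Restriction to $W$ and $W^\perp$ produces solvable triples that violate \eqref{cond:H}. Conversely, the direct sum of solutions for such triples is a point of $\pi^{-1}(\lambda)$ satisfying (3).
\end{proof}

\subsection{Fibers lie in single strata}
\begin{lemma}\label{lem:onefiber}
Suppose that \eqref{eq:restricted} is stratified superintegrable. For each stratum $T$ in \textnormal{(D1)}, the set $\psi^{-1}(T)$ is a single stratum $S$. In particular, every fiber of $\psi$ over $V$ has one orbit type. Moreover, $\dim G_x-\dim G_{x,y}$ is constant on $T$.
\end{lemma}
\begin{proof}
Let $q=[(x,y)]\in T$ and $F=\psi^{-1}(q)$. The orbit-type subsets of $F$ have finitely many connected components $F_1,\dots,F_l$. Each lies in one stratum $S$.

The flows \eqref{eq:flow} preserve $\psi$ and the orbit types, hence every $S$ and every $F_i$. On $F$ they generate an action of the identity component of the center of $G_x$, a compact torus. They descend to Hamiltonian flows on $Q_S$. The invariant polynomials of $x$ are the coordinates of the base, and the chain on $Q_S$ is strong, say of rank $k$. So these Hamiltonian fields span a $k$-dimensional space at each point of $Q_S$. This space is the tangent space of the fiber of $Q_S\to T$.

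The torus orbits in the fiber over $q$ are therefore open, so they are its components. The image of $F_i$ in the leaf space is connected and invariant, hence is one such orbit. Thus the images of the $F_i$ are compact, and any two are equal or disjoint. Their union is connected and the leaf space is Hausdorff, so they all coincide. Hence $F$ lies in one stratum $S$. Since $S\to T$ is onto, $S=\psi^{-1}(T)$.

The fiber $F=G_x\gamma/G_{x,y}$ has one orbit type, and it is a fiber of the submersion $S\to T$. Therefore
\[
\dim S-\dim T=\dim G_x-\dim G_{x,y}+\dim G_{x,\gamma}.
\]
The last term is constant on $S$.
\end{proof}

\subsection{Deformation along cycles}
Choose orthonormal eigenbases of $A$ and of $A'$ adapted to the blocks. Form a directed multigraph whose vertices are the blocks and the distinct eigenvalues. A basis vector of $A$ in $W_j$ with eigenvalue $a$ gives an arc $a\to W_j$. A basis vector of $A'$ in $W_j$ with eigenvalue $a$ gives an arc $W_j\to a$.

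By a \emph{cycle} we mean a directed cycle without repeated vertices. Every vertex has equal in-degree and out-degree. So the arcs can be partitioned into cycles, and any given cycle belongs to such a partition. An eigenvalue of multiplicity $m$ lies on exactly $m$ cycles of a partition.

\begin{lemma}\label{lem:deform}
Fix a partition into cycles and give each cycle a small real weight. There is a point of $\cP$ near $q$, with the same blocks, at which the eigenvalue attached to each arc is increased by the weight of its cycle. In particular, $q$ is a limit of points with simple spectrum and $r$ blocks.
\end{lemma}
\begin{proof}
Shift the eigenvalues of the basis vectors as stated. The resulting matrices $A_1$ and $A'_1$ are isospectral, and $A_1-A'_1$ has the same trace as $\Xi$ on each block. On a block $W_j$, the map
\begin{equation}\label{eq:onto}
(X,X')\longmapsto[X,A]-[X',A'],\qquad X,X'\in\mathfrak u(W_j),
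\end{equation}
is onto the traceless Hermitian operators. Indeed, a Hermitian operator orthogonal to its image commutes with $A$ and $A'$, and so is scalar.

By the implicit function theorem, small conjugations of $A_1$ and $A'_1$ within the blocks restore the difference $\Xi$. The blocks stay irreducible, since this is an open condition. Distinct weights give a simple spectrum.
\end{proof}

\begin{lemma}\label{lem:abelian}
Suppose that every fiber of $\psi$ over the open set $V$ has one orbit type, and that \eqref{cond:S} fails somewhere in $V$. Then it fails at a point of $V$ whose blocks are pairwise inequivalent.
\end{lemma}
\begin{proof}
Among the points of $V$ where \eqref{cond:S} fails, consider those with the least number $r$ of blocks. Among these, choose $q$ with the greatest number of distinct eigenvalues. Let $a$ be as in Lemma \ref{lem:horn}(2).

\emph{Step 1: the multiple eigenvalues.}
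Take any partition into cycles. The cycles through $a$ do not all have the same block before $a$, nor the same block after $a$. Hence two of them, $\zeta_1$ and $\zeta_2$, differ in both respects. To see this, take two with different predecessors. If they have the same successor, a third cycle with another successor differs from one of them in both respects.

Give $\zeta_1$ and $\zeta_2$ weight zero, and give the other cycles distinct small nonzero weights. At the point provided by Lemma \ref{lem:deform}, condition \eqref{cond:S} still fails and there are still $r$ blocks. By the choice of $q$, no eigenvalue has split. So every multiple eigenvalue has multiplicity two and lies on $\zeta_1$ and $\zeta_2$. Since the partition was arbitrary,
\begin{equation}\label{eq:dagger}
\text{every cycle through a multiple eigenvalue passes through $a$.}
\end{equation}

\emph{Step 2: equivalent blocks are lines.}
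Suppose that $W_1$ and $W_2$ are equivalent. They have the same neighbors, all of which are multiple eigenvalues. So all their arcs lie on $\zeta_1\cup\zeta_2$.

Suppose that one $\zeta_i$ contains both blocks. One of its two segments between them avoids $a$. Say this segment runs from $W_1$ to $W_2$ and ends with an arc $b\to W_2$. Replacing that arc by $b\to W_1$ gives a cycle that contradicts \eqref{eq:dagger}.

Hence we may assume that $W_1$ lies only on $\zeta_1$ and $W_2$ only on $\zeta_2$. Each has one incoming arc and is a line. Let $b$ and $b'$ be the values of $A$ and $A'$ on these lines. Then
\begin{equation}\label{eq:plane}
W_1\oplus W_2=E_b=E'_{b'}.
\end{equation}

If $b=b'$, every lift $\gamma$ preserves this plane. Multiplying $\gamma$ by elements of $\SU(E_b)\subset G_x$, we can make its restriction to the plane scalar or nonscalar, without changing it on the complement. The resulting groups $G_{x,\gamma}$ have different dimensions, contrary to the hypothesis. Therefore $c=b-b'\ne0$.

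\emph{Step 3: merging two blocks.}
If $\Xi=c$ on every block of $\zeta_1$, then all these blocks are lines, and the eigenvalue drops by $c$ at each of them along the cycle. This is impossible. So $\zeta_1$ contains a block $W_3$ with a unit eigenvector of $\Xi$ whose eigenvalue is not $c$. Let $R_t$ be the rotation by the angle $t$ in the plane spanned by this vector and a unit vector of $W_1$. Put $\Xi_t=R_t\Xi R_t^{-1}$. For small $t\ne0$, this matrix does not preserve $W_1$.

Let $W_*$ be the sum of the blocks on $\zeta_1$. At each eigenvalue $e\ne a$ on $\zeta_1$, shift the eigenvalue of the two basis vectors that correspond to its arcs on $\zeta_1$ by a parameter $\delta_e$. This gives isospectral matrices $A_\delta$ and $A'_\delta$. On $W_*$ consider the equation
\begin{equation}\label{eq:merge}
e^XA_\delta e^{-X}-e^{X'}A'_\delta e^{-X'}=\Xi_t.
\end{equation}
Here $X'$ is skew-Hermitian and preserves every block, while $X$ is skew-Hermitian and preserves $W_1\oplus W_3$ and the remaining blocks. Both sides are Hermitian, preserve this coarser decomposition, and have the same trace.

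At $(X,X',\delta)=0$, the left side is a submersion onto the affine space of such operators. The traceless parts on the blocks are obtained from \eqref{eq:onto}. The parameters $\delta_e$ change the block traces by arbitrary amounts with sum zero, because removing $a$ from $\zeta_1$ leaves a path through its blocks. The entries between $W_1$ and $W_3$ are obtained from $[X,A]$, because $b$ is not an eigenvalue of $A|_{W_3}$, by \eqref{eq:plane}. So \eqref{eq:merge} has solutions tending to zero with $t$. They define points $q_t\in V$.

For small $t\ne0$, the space $W_1\oplus W_3$ is irreducible at $q_t$. Otherwise, along a sequence $t\to0$, proper invariant subspaces would converge to $W_1$ or to $W_3$, since these blocks are inequivalent. Passing to complements if necessary, we get invariant lines converging to $W_1$. The deformed $A'$ preserves $W_1$ and $W_3$ and has disjoint spectra on them, by \eqref{eq:plane}. So these lines equal $W_1$. But $\Xi_t$ does not preserve $W_1$.

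Thus $q_t$ has $r-1$ blocks. The eigenvalues on the four arcs at $a$ were not shifted. If $W_1$ is a successor of $a$, then the other successor is $W_2$, and the same holds for predecessors. So merging $W_1$ with $W_3$ identifies neither the two successors nor the two predecessors. Hence \eqref{cond:S} fails at $q_t$, contradicting the minimality of $r$.
\end{proof}

\subsection{The frontier obstruction}
\begin{proposition}\label{prop:necessary}
If \eqref{eq:restricted} is stratified superintegrable, then \eqref{cond:S} holds on $V$.
\end{proposition}
\begin{proof}
Suppose not. By Lemmas \ref{lem:onefiber} and \ref{lem:abelian}, condition \eqref{cond:S} fails at some $q=[(x,y)]\in V$ with $r$ pairwise inequivalent blocks. Then $\dim G_{x,y}=r-1$. By Lemma \ref{lem:deform}, $q$ is a limit of points with simple spectrum and $r$ blocks. We may assume that they all lie in one stratum $T$ of (D1). By Lemma \ref{lem:onefiber},
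\begin{equation}\label{eq:const}
\dim G_{x'}-\dim G_{x',y'}=n-r\qquad\text{for all }[(x',y')]\in T.
\end{equation}

Since $\psi$ is proper, the closure of the stratum $S=\psi^{-1}(T)$ meets $\psi^{-1}(q)$. This fiber lies in one stratum. By the frontier condition, it is contained in $\overline S$. So every lift $(x,\gamma)$ of $(x,y)$ is a limit of points $(x_i,\gamma_i)$ lying over $T$.

For large $i$ we have $\dim G_{x_i}\ge n-1$ and $\dim G_{x_i,y_i}\le r-1$. By \eqref{eq:const}, both are equalities. Thus $\g_{x_i}$ is abelian, and $\g_{x_i,y_i}$ converges to $\g_{x,y}$. Both $\g_{x_i,y_i}$ and $\gamma_i\g_{x_i,y_i}\gamma_i^{-1}$ lie in $\g_{x_i}$. In the limit,
\begin{equation}\label{eq:commute}
[\g_{x,y},\,\gamma\g_{x,y}\gamma^{-1}]=0\qquad\text{for every lift }\gamma.
\end{equation}

Take $a$ and $W$ from Lemma \ref{lem:horn}(3), and let $P$ be the orthogonal projection onto $W$. Up to a scalar matrix, $\ii P$ lies in $\g_{x,y}$. Both $P$ and $\gamma P\gamma^{-1}$ restrict to nonscalar projections on $E_a$. Multiplying $\gamma$ on the left by a suitable element of $\SU(E_a)$ makes them noncommuting. This contradicts \eqref{eq:commute}.
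\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Parts \textnormal{(i)} and \textnormal{(ii)}.}
Part (i) follows from Theorem \ref{thm:contraction}(iii), Proposition \ref{prop:necessary} and Lemma \ref{lem:horn}. By Horn's theorem, \eqref{cond:H} fails on a finite union of closed polyhedra, all consisting of repeated spectra. Part (ii) now follows from (i) and Lemma \ref{lem:horn}.

\emph{Part \textnormal{(iii)}.}
Weyl's inequalities for $A=A'+\Xi$ give
\[
\lambda_i-\lambda_{i+1}\ge\max(-\mu_2,\mu_{n-1}).
\]
If $\mu_2<0$ or $\mu_{n-1}>0$, every feasible spectrum is therefore simple, and (ii) applies.

Suppose that $\mu_2\ge0\ge\mu_{n-1}$. We construct a point where \eqref{cond:S} fails. For $n=2$ we have $\xi=0$, and $x=y=0$ is such a point. For $n\ge4$, divide the list $\mu$ into the pairs $(\mu_1,\mu_n)$ and $(\mu_2,\mu_{n-1})$ and singletons. Let $c_1,\dots,c_l$ be the sums of these groups and put $s_j=c_1+\dots+c_j$, so that $s_0=s_l=0$. Fix a large number $a$.

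For a singleton $c_j$, take a line on which $A=s_j$ and $A'=s_{j-1}$. For a pair $(\mu_+,\mu_-)$ with sum $c_j$, take a plane on which $A$ has eigenvalues $a,s_j$, the matrix $A'$ has eigenvalues $a,s_{j-1}$, and $A-A'$ has eigenvalues $\mu_+,\mu_-$. Such a plane exists. Indeed, the difference of two Hermitian $2\times2$ matrices with eigenvalue gaps $d$ and $d'$ can have any gap in $[\,|d-d'|,d+d'\,]$, and here
\[
|d-d'|=|\mu_++\mu_-|\le\mu_+-\mu_-\le d+d'.
\]
The direct sums $A$ and $A'$ are isospectral, and Lemma \ref{lem:horn}(3) holds with $W$ one of the two planes. For $n=3$ we have $\mu_2=0$. Use one plane for $(\mu_1,\mu_3)$, on which both matrices have eigenvalues $a,0$, and a line on which $A=A'=a$.

\emph{Part \textnormal{(iv)}.}
Here $\dim Z_\sigma=s-1$. By \eqref{eq:exact}, the Lie algebra of $Z_{[\kappa]}$ is the image of the homomorphism
\[
\g_{x,y}\ni X\longmapsto\bigl(\operatorname{tr}X|_{E_a}-\operatorname{tr}X|_{E'_a}\bigr)_a .
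\]
The target is abelian, so it suffices to take $X$ in a maximal abelian subalgebra. The operators that are scalar on each block form one. The formula sends scalar matrices to zero, so the image is spanned by $\ii$ times the columns of $(m_{aj})$. Lemma \ref{lem:strong} gives \eqref{eq:rank}.
\end{proof}

\section{The \texorpdfstring{$\SU(3)$}{SU(3)} systems and a smooth \texorpdfstring{$\SU(4)$}{SU(4)} example}\label{sec:examples}

\subsection{All orbits of \texorpdfstring{$\SU(3)$}{SU(3)}}
If $\mu_2\ne0$, the unrestricted chain is stratified superintegrable by Theorem \ref{thm:main}(iii). Let $\mu=(c,0,-c)$ with $c\ge0$. For a repeated eigenvalue $a$, the spaces $E_a$ and $E'_a$ have dimension at least two, so they share a line $W$. Both meet $W^\perp$, and \eqref{cond:S} fails. Hence $\Om$ is exactly the set of feasible simple spectra.

Put $u=\lambda_1-\lambda_2$ and $v=\lambda_2-\lambda_3$. For $c>0$, the description of $\cB$ in \cite[Section 5.1]{MZ} gives
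\[
\Om=\{u>0,\ v>0,\ u+v\ge c\}.
\]
The set $\Omega_\xi$ of \cite{MZ} is obtained by deleting the lines $u=c$, $v=c$ and $u+v=c$. Theorem \ref{thm:main} restores the entire fibers over all three. By \eqref{eq:rank}, the rank can drop to one on these lines, and to zero at their intersection point $(c,c)$.

\subsection{Repeated spectra for \texorpdfstring{$\SU(4)$}{SU(4)}}
Let $\mu=(4,1,-2,-3)$. No nonempty proper sublist has sum zero. Since $\Xi$ is traceless on any subspace invariant under $x$ and $\gamma$, the group $G_{x,\gamma}$ is always the center. So $\cR$ is a manifold. Nevertheless, by Theorem \ref{thm:main}(iii), the unrestricted chain is not stratified superintegrable.

The excluded set is small. The subspaces $W$ and $W^\perp$ in Lemma \ref{lem:horn}(3) cannot be lines, since $\Xi$ is invertible. So both are planes. Taking traces on $W$ shows that an excluded spectrum consists of numbers $a,a,s,t$ with $|s-t|\in\{1,2,5\}$. These spectra lie on finitely many lines.

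For $2<u<3$, the spectrum $(4,u,0,0)$, shifted to have trace zero, is not of this form. It is feasible. Indeed, the lists $(1,-2,-3)$ and $(0,-u,-4)$ interlace. By the converse of the interlacing theorem for rank-one perturbations \cite[Section 4.3]{HJ}, there are matrices on $\C^3$ with spectra $(u,0,0)$ and $(4,u,0)$ whose difference has spectrum $(1,-2,-3)$. Add a line on which $A=4$ and $A'=0$. Thus $\Om$ contains repeated spectra, and the characteristic quotient over them has nontrivial fibers.

\end{document}
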